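\documentclass[11pt,twoside]{amsart}

\usepackage{amsmath, amsthm, amssymb}
\usepackage{hyperref}

\DeclareMathOperator{\SB}{SB}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Tors}{Tors}
\DeclareMathOperator{\cd}{cd}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\KK}{\mathrm{K}_0}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\oX}{\overline{X}}
\newcommand{\oY}{\overline{Y}}
\newcommand{\Rb}{R^{\square}}
\newcommand{\et}{\text{\rm \'et}}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
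\newtheorem{rem}[thm]{Remark}
\newtheorem*{ex*}{Example}

\title[Torsion and rational Schubert cycles]{Torsion and rational Schubert cycles on generalized Severi-Brauer varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}

Let $A$ be a central simple algebra of degree $n$ over a field $F$, and let
$X=\SB(d,A)$ be the variety of right ideals of $A$ of reduced rank $d$. Over a
separable closure, $X$ becomes the Grassmannian $\oX=\Gr(d,n)$, whose Chow
group is free on the Schubert cycles $\sigma_\lambda$. Computing $\CH(X)$
therefore involves two questions. Does $\CH(X)$ have torsion? And which
combinations of Schubert cycles are \emph{rational}, meaning that they come
from $\CH(X)$?

Both questions are usually studied through the graded group $T^*(X)$ of the
topological filtration on $\KK(X)$, which is a quotient of $\CH(X)$ by a
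torsion subgroup. For $d=1$, Karpenko \cite{Ka95} showed that $T^*(X)$ is
torsion-free when $\ind(A)=\exp(A)$, a condition satisfied by every algebra
over a local or global field. Junkins, Krashen and Lemire \cite{JKL} showed
that $T^*(X)$ is torsion-free for $d=2$ and $n=4$. We show that for $d$
divisible by $4$ the opposite happens: a large exponent forces torsion, over
every field and for every algebra.

\begin{thm*}[\ref{thm:three}, \ref{thm:unbounded}]
Let $A$ be a central simple algebra over an arbitrary field.
\begin{enumerate}
\item If $8\mid\exp(A)$, then $T^3(\SB(4,A))$ and $\CH^3(\SB(4,A))$ contain
elements of order $2$.
\item For every positive multiple $d$ of $4$ and every $N$, there is an integer
$s$, depending only on $d$ and $N$, such that $T^*(\SB(d,A))$ and
$\CH(\SB(d,A))$ contain at least $2^N$ torsion elements whenever
$2^s\mid\exp(A)$.
\end{enumerate}
\end{thm*}

In particular, generalized Severi-Brauer varieties with torsion in $\CH^3$
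exist over every global field and every nonarchimedean local field. Over
fields such as $\QQ_\ell$, $\QQ(i)$ and $\mathbb{C}(x,y)$, this torsion is
invisible in \'etale cohomology, and it forces the variety to have nonzero
unramified cohomology in degree $4$ (Corollary~\ref{cor:etale}).

For comparison, the torsion on ordinary Severi-Brauer varieties found by
Karpenko \cite{Ka98} and Baek \cite{Ba15} occurs for suitably generic algebras
whose exponent is smaller than their index. In the other direction, Baek and
Merkurjev \cite{BM26} recently proved that $\CH_j(\SB(A))$ is torsion-free for
$j\le p-2$ when $A$ has $p$-primary degree. For $d>1$, earlier work has
concentrated on zero-cycles \cite{CM06, Kr10, CH26} and on codimension $2$,
where \cite{JKL} proves that $\CH^2(\SB(2,A))$ is torsion-free if
$\ind(A)\mid 12$.

Our second result shows that, among algebras with $\ind(A)=\exp(A)$, the
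numbers $4$ and $8$ above are the smallest for which $T^*(X)$ has torsion. It
also determines the rational cycles in every codimension, for instance on
$\SB(2,A)$ for any $A$ over a local or global field. The answer is a system of
congruences read off from the essential sets $E_\lambda$ of \cite{JKL}, which
are recalled in Section~\ref{sec:derivation}. We write $\lambda-\epsilon_j$
for the partition obtained by removing a box from the $j$-th row of $\lambda$.

\begin{thm*}[\ref{thm:rational}]
Suppose that $\ind(A)=\exp(A)$, and that no prime $p$ satisfies both
$p^2\mid d$ and $p^3\mid\ind(A)$. Then $T^*(\SB(d,A))$ is torsion-free, and a
cycle $\sum m_\lambda\sigma_\lambda$ is rational if and only if
$$
\sum_\lambda m_\lambda\sum_{(j,a)\in E_\lambda}a\,\sigma_{\lambda-\epsilon_j}
\equiv 0 \pmod{\exp(A)}.
$$
\end{thm*}

Both theorems rest on the derivation $\nabla=\sum\partial/\partial x_i$ in the
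Chern roots of the tautological bundle. This operator is familiar from the
cohomology of $B\PGL_n$; see \cite{Gu21}. We show that the leading term of an
element of $\KK(X)$ satisfies two congruences involving $\nabla$. Under the
hypotheses of the second theorem, the first congruence already produces a
cycle. We check this directly when $d$ is prime, and reduce to that case by
Karpenko's theory of upper motives. For the first theorem, we construct
elements of $\KK(X)$ such that a Steenrod operation of the leading term
violates the congruences. Such a leading term cannot be rational, and this
produces torsion. Comparing Steenrod operations with $K$-theory in this way has
a precedent in the work of Yagita and Karpenko on generic spin flag varieties
\cite{Ka20}.


\section{Rational cycles and the Grothendieck group}

Throughout, $F$ is an arbitrary field, $X=\SB(d,A)$ with $\deg(A)=n$, and a
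bar denotes extension of scalars to a separable closure. The kernel of
$\CH(X)\to\CH(\oX)$ is the torsion subgroup, by a transfer argument.

\subsection{Schubert cycles and a derivation}\label{sec:derivation}

Let $R=\bigoplus R_j$ be the ring of symmetric polynomials in $x_1,\dots,x_d$
with integer coefficients. We write $e_k$, $h_k$ and $s_\lambda$ for the
elementary, complete and Schur polynomials. Let $\cS$ be the tautological
bundle of rank $d$ on $\oX$. Viewing the $x_i$ as the Chern roots of
$\cS^\vee$, we have
$$
\CH(\oX)=R/(h_k : k>n-d),\qquad s_\lambda\mapsto\sigma_\lambda .
$$
Let $\Rb\subset R$ be the group of symmetric polynomials of degree at most
$n-d$ in each variable. It has a basis consisting of the $s_\lambda$ with
$\lambda_1\le n-d$, so it maps isomorphically onto $\CH(\oX)$. We identify
these two groups.

\begin{defn}
Let $\nabla=\partial/\partial x_1+\dots+\partial/\partial x_d$, acting on
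$\ZZ[x_1,\dots,x_d]$. Its kernel $\cD$ is the subring generated by the
differences $x_i-x_j$. Equivalently, $\cD$ consists of the polynomials
invariant under simultaneous translation of all the variables.
\end{defn}

Following \cite{JKL}, the essential set of $\lambda$ is
$E_\lambda=\{(j,\,n-d+j-\lambda_j) : \lambda_j>\lambda_{j+1}\}$, where
$\lambda_{d+1}=0$. The Vandermonde determinant lies in $\cD$. Differentiating
the formula $s_\lambda=\det(x_i^{\lambda_j+d-j})/\det(x_i^{d-j})$ therefore
gives
\begin{equation}\label{eq:nabla}
\nabla s_\lambda=\sum_{\lambda_j>\lambda_{j+1}}(\lambda_j+d-j)\,s_{\lambda-\epsilon_j}
=\sum_{(j,a)\in E_\lambda}(n-a)\,s_{\lambda-\epsilon_j}.
\end{equation}
In particular $\nabla$ preserves $\Rb$. Moreover $\nabla h_k=(k+d-1)h_{k-1}$,
so that $\nabla h_{n-d+1}=nh_{n-d}$. Hence $\nabla$ induces a derivation of the
ring $\CH(\oX)/m$ for every divisor $m$ of $n$.

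\subsection{The topological filtration}

Let $\KK(X)^{(j)}$ be the subgroup of $\KK(X)$ generated by the sheaves
supported in codimension at least $j$, and let
$T^j(X)=\KK(X)^{(j)}/\KK(X)^{(j+1)}$. There is a natural surjection
$\CH^j(X)\to T^j(X)$. For $j\geq 1$, its composition with the Chern class $c_j$
is multiplication by $\pm(j-1)!$ \cite[Example 15.3.6]{Fu98}. For $\oX$ this
surjection is an isomorphism.

A symmetric Laurent polynomial in variables $\xi_1,\dots,\xi_d$ can be
evaluated on $\cS^\vee$, giving an element of $\KK(\oX)$. We use the following
description of $\KK(X)$.

\begin{thm}[\cite{LSW89}, \cite{Pa94}]\label{thm:K}
The classes $s_\lambda(\xi)$ with $\lambda_1\le n-d$ form a basis of
$\KK(\oX)$. Restriction embeds $\KK(X)$ in $\KK(\oX)$ as the subgroup generated
by the classes $\ind(A^{\otimes|\lambda|})\,s_\lambda(\xi)$.

Similarly, let $Y=\SB(d',A')$ with $A'$ Brauer equivalent to $A$. Then
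$\KK(X\times Y)$ is generated by the classes
$\ind(A^{\otimes(|\lambda|+|\mu|)})\,s_\lambda(\xi)s_\mu(\xi')$.
\end{thm}

We now substitute $\xi_i=1+x_i$. This preserves the degree in each variable, so
it identifies $\KK(\oX)$ with $\Rb$. By the splitting principle, a symmetric
power series $f_j+f_{j+1}+\cdots$ with $f_i\in R_i$ defines an element of
$\KK(\oX)^{(j)}$, whose class in $T^j(\oX)=\CH^j(\oX)$ is $f_j$. It follows
that $\KK(\oX)^{(j)}=\bigoplus_{i\ge j}\Rb_i$.

\begin{defn}
A class in $\CH^j(\oX)$ is \emph{$K$-rational} if it is the image of an element
of $\KK(X)\cap\KK(\oX)^{(j)}$. We write $L(X)$ for the graded group of rational
classes, and $L_K(X)$ for the graded group of $K$-rational classes.
\end{defn}

The rational classes of codimension $j$ are the images of the elements of
$\KK(X)^{(j)}$, so $L(X)\subseteq L_K(X)$. The index of $L_K(X)$ in $\CH(\oX)$
is that of $\KK(X)$ in $\KK(\oX)$. Thus Karpenko's formula
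$$
|\Tors T^*(X)|=\frac{[\CH(\oX):L(X)]}{[\KK(\oX):\KK(X)]}
$$
(\cite{Ka95}; see also \cite[\S4]{JKL}) can be written as
\begin{equation}\label{eq:order}
|\Tors T^*(X)|=[L_K(X):L(X)].
\end{equation}

The next lemma supplies classes which are $K$-rational for every algebra.

\begin{lem}\label{lem:weightzero}
Let $\kappa$ be a symmetric Laurent polynomial which is homogeneous of degree
$0$ in $\xi_1,\dots,\xi_d$. Then its class lies in $\KK(X)$. In particular, if
$\kappa=f_j+f_{j+1}+\cdots$ as a power series in the $x_i$, then $f_j$ is
$K$-rational.
\end{lem}

\begin{proof}
Such a $\kappa$ is the character of a virtual representation of $\PGL_d$. The
algebra $\End(\cS^\vee)$ descends to an Azumaya algebra of degree $d$ on $X$,
and so defines a $\PGL_d$-torsor over $X$. The virtual bundle associated with
this torsor restricts to $\kappa$.
\end{proof}

\subsection{Two congruences}

\begin{prop}\label{prop:congruences}
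If $f\in\Rb_j$ is $K$-rational, then there is $g\in\Rb_{j+1}$ such that
$$
\nabla f\equiv 0\qquad\text{and}\qquad jf+\nabla g\equiv 0 \pmod{\exp(A)R}.
$$
\end{prop}

\begin{proof}
Consider the operator $\mathcal{E}=\sum\xi_i\,\partial/\partial\xi_i$ on
$\Rb=\KK(\oX)$. It multiplies $s_\lambda(\xi)$ by $|\lambda|$. For every $w$,
the integer $w\cdot\ind(A^{\otimes w})$ kills the Brauer class of $A$. So
Theorem~\ref{thm:K} shows that $\mathcal{E}\kappa\in\exp(A)\Rb$ for all
$\kappa\in\KK(X)$.

In the variables $x_i$ we have
$\mathcal{E}=\nabla+\sum x_i\,\partial/\partial x_i$. Choose
$\kappa=f+g+\cdots$ in $\KK(X)$, with $g$ of degree $j+1$. The components of
$\mathcal{E}\kappa$ in degrees $j-1$ and $j$ are $\nabla f$ and $jf+\nabla g$.
\end{proof}

\begin{cor}\label{cor:corr}
Let $Y=\SB(d',A')$ with $A'$ Brauer equivalent to $A$, and let
$\alpha\in\CH(X\times Y)$. Then $\alpha_*\colon\CH(\oX)\to\CH(\oY)$ commutes
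with $\nabla$ modulo $\exp(A)$.
\end{cor}

\begin{proof}
We work modulo $\exp(A)$, and equip $\CH(\oX\times\oY)=\CH(\oX)\otimes\CH(\oY)$
with the derivation $\nabla\otimes1+1\otimes\nabla$. The preceding proof,
applied to $X\times Y$, shows that this derivation kills $\overline\alpha$. It
clearly commutes with pull-back from $\oX$. It also commutes with push-forward
to $\oY$, because a class in the image of $\nabla$ has no component of
dimension $0$.
\end{proof}


\section{Algebras whose index equals their exponent}

In this section we determine the rational cycles by proving a converse to the
first congruence of Proposition~\ref{prop:congruences}.

\subsection{Ideals of prime reduced rank}

Fix a prime $p$ and a division algebra $D$ whose degree and exponent are both
equal to a power $q>1$ of $p$. In this subsection, all Chow groups and
polynomial rings have coefficients in $\ZZ_{(p)}$.

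On the ordinary Severi-Brauer variety $\SB(D)$, the bundle
$\mathcal{O}(1)^{\oplus q}$ is defined over $F$. Its Chern classes are
$\binom{q}{j}x_1^j$. For $1\le j\le q$ the numbers $\binom{q}{j}$ and $q/j$
have the same $p$-adic valuation, while $x_1^j=0$ for $j\ge q$. Since
$q/j\in\ZZ_{(p)}$ for all $1\le j<pq$, we find that
\begin{equation}\label{eq:linear}
\frac{q}{j}\,x_1^j\ \text{ is rational on $\SB(D)$ for } 1\le j<pq .
\end{equation}

Now take $d=p$ and $Y=\SB(p,D)$. Let $Z$ be the variety of flags of right
ideals of reduced ranks $1$ and $p$. It has projections $Z\to\SB(D)$ and
$\pi\colon Z\to Y$, and $\overline Z$ is the bundle of lines in $\cS$. The ring
$\CH(\overline Z)$ is a quotient of the ring $B$ of polynomials in
$x_1,\dots,x_p$ which are symmetric in $x_2,\dots,x_p$. Here $x_1$ is pulled
back from the projective space $\overline{\SB(D)}$.

We have $B=B_0[x_1]$, where $B_0=B\cap\cD$ is generated by the elementary
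symmetric polynomials in $x_2-x_1,\dots,x_p-x_1$. These are the Chern classes
of the relative cotangent bundle of $\pi$. Hence every element of $B_0$ is
rational on $Z$.

The push-forward along $\pi$ is induced by the $R$-linear map
$$
\pi_*\colon B\to R,\qquad
\pi_*(b)=\sum_{i=1}^p\frac{(1\,i)\cdot b}{\prod_{j\ne i}(x_i-x_j)},
$$
where $(1\,i)$ exchanges $x_1$ and $x_i$. This map commutes with $\nabla$, and
$\pi_*(x_1^{p-1})=1$. Finally, the polynomial $\Delta=\prod_{i\ne j}(x_i-x_j)$
is rational on $Y$, since it is a Chern class of $\End(\cS)$.

The following lemma is in substance part of Vistoli's computation of the Chow
ring of $B\PGL_p$ \cite{Vi07}. We give a direct proof of the form we need.

\begin{lem}\label{lem:vistoli}
For $d=p$ we have $R\cap\cD=\pi_*(B_0)+\ZZ_{(p)}[\Delta]$.
\end{lem}

\begin{proof}
Let $C$ be the cyclic group generated by the cycle $(1\,2\,\cdots\,p)$, and put
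$z_i=x_{i+1}-x_i$, with indices modulo $p$. Then $\cD$ is the quotient of the
polynomial ring $\ZZ_{(p)}[z_1,\dots,z_p]$ by the ideal generated by
$z_1+\dots+z_p$. As a $C$-module, this ideal is isomorphic to the polynomial
ring. It is thus a permutation module and has trivial $H^1$. So every
$C$-invariant element of $\cD$ lifts to a $C$-invariant polynomial in the
$z_i$.

Let $u\in R\cap\cD$ be homogeneous. By the above, we can write
$$
u=\sum_{\sigma\in C}\sigma w+a\,(z_1\cdots z_p)^m,\qquad
w\in\cD,\ a\in\ZZ_{(p)},
$$
where the last term is absent unless $p\mid\deg u$. Let
$\varepsilon\colon\cD\to\FF_p$ be evaluation at the point $(1,2,\dots,p)$. It
sends every $z_i$ to $1$, so $\varepsilon(u)=a \bmod p$.

Suppose first that $\varepsilon(u)=0$. Then $p\mid a$, and the last term can be
absorbed into the sum. Let $w'\in B_0$ be the sum of the images of $w$ under
all permutations of $x_2,\dots,x_p$. Then
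$$
(p-1)!\,u=\sum_{\sigma\in S_p}\sigma w
=\pi_*\Big(w'\prod_{j>1}(x_1-x_j)\Big),
$$
and so $u\in\pi_*(B_0)$.

Suppose now that $\varepsilon(u)\ne0$. Then $p\mid\deg u$. Multiplication by an
element of $\FF_p^\times$ permutes the coordinates of $(1,2,\dots,p)$, so
$p-1$ also divides $\deg u$. As $\deg\Delta=p(p-1)$ and
$\varepsilon(\Delta)\ne0$, we may subtract a multiple of a power of $\Delta$
and return to the first case.
\end{proof}

\begin{prop}\label{prop:prime}
Let $Y$ be $\SB(D)$ or $\SB(p,D)$. Every $f\in\CH(\oY)\otimes\ZZ_{(p)}$ with
$\nabla f\equiv0\pmod q$ is rational.
\end{prop}

\begin{proof}
For $\SB(D)$ this follows from \eqref{eq:linear}, since
$\nabla x_1^j=jx_1^{j-1}$.

Let $Y=\SB(p,D)$. We may assume that $f\in\Rb_k$ with $0<k\le p(q-p)$. Write
$\nabla f=qg$, and expand
$$
g\,x_1^{p-1}=\sum_{j=1}^{k+p-1}b_j\,x_1^{j-1},\qquad b_j\in B_0 .
$$
Since $k+p-1<pq$, it follows from \eqref{eq:linear} that
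$G=\sum_j (q/j)\,b_jx_1^j$ lies in $B$ and is rational on $Z$. We have
$$
\nabla\pi_*(G)=\pi_*(qg\,x_1^{p-1})=qg=\nabla f .
$$
Thus $f-\pi_*(G)$ lies in $R\cap\cD$, and it is rational by
Lemma~\ref{lem:vistoli}.
\end{proof}

\subsection{Extending by motivic decompositions}

We use the following theorem of Karpenko, for Chow motives with coefficients in
$\FF_p$.

\begin{thm}[{\cite[Theorem 3.8]{Ka13}}]\label{thm:upper}
Let $A$ be Brauer equivalent to a division algebra $D$ of $p$-primary degree.
Then the motive of $\SB(d,A)$ is a finite direct sum of shifts of direct
summands of the motives of the varieties $\SB(p^l,D)$, where $p^l$ divides both
$d$ and $\deg(D)$.
\end{thm}

\begin{thm}\label{thm:rational}
Let $X=\SB(d,A)$ with $\ind(A)=\exp(A)$, and suppose that no prime $p$
satisfies both $p^2\mid d$ and $p^3\mid\ind(A)$. Then $T^*(X)$ is torsion-free,
and
$$
L(X)=\{f\in\CH(\oX) : \nabla f\equiv0\pmod{\exp(A)}\}.
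$$
That is, $\sum m_\lambda\sigma_\lambda$ is rational if and only if
$$
\sum_\lambda m_\lambda\sum_{(j,a)\in E_\lambda}a\,\sigma_{\lambda-\epsilon_j}
\equiv 0 \pmod{\exp(A)}.
$$
\end{thm}

\begin{proof}
The two descriptions agree by \eqref{eq:nabla}, because $\exp(A)$ divides $n$.
Let $L'$ be the group they describe. Proposition~\ref{prop:congruences} gives
$L(X)\subseteq L_K(X)\subseteq L'$. By \eqref{eq:order}, the whole theorem
follows once we show that $L'\subseteq L(X)$.

It suffices to prove this with coefficients in $\ZZ_{(p)}$, for each prime $p$.
Let $q$ be the $p$-part of $\ind(A)$. A finite extension of degree prime to $p$
changes neither the $p$-parts of the index and exponent, nor, by transfer, the
group $L(X)\otimes\ZZ_{(p)}$. So we may assume that $A$ is Brauer equivalent to
a division algebra $D$ of degree and exponent $q$, and that $q>1$. Note that
$q\CH(\oX)$ consists of rational classes, by transfer from a maximal subfield
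of $D$.

By hypothesis, each variety $\SB(p^l,D)$ occurring in Theorem~\ref{thm:upper}
is $\SB(D)$, or $\SB(p,D)$, or a point (when $p^l=q=p^2$). The conclusion of
Proposition~\ref{prop:prime} holds for all three. Lift the correspondences in
the motivic decomposition to integral ones. We obtain varieties $Y_i$ of these
three kinds, and classes $\alpha_i\in\CH(X\times Y_i)$ and
$\beta_i\in\CH(Y_i\times X)$, such that the endomorphism
$$
\phi=\sum_i(\beta_i)_*(\alpha_i)_*
$$
of $\CH(\oX)$ is the identity modulo $p$. Then $\phi^q$ is the identity modulo
$q$.

Suppose that $\nabla f\equiv0\pmod q$. By Corollary~\ref{cor:corr}, each class
$(\alpha_i)_*f$ satisfies the same congruence, so it is rational by
Proposition~\ref{prop:prime}. Hence $\phi(f)$ is rational, and therefore so is
$\phi^q(f)$. Since $f-\phi^q(f)$ is divisible by $q$, the class $f$ is
rational.
\end{proof}

\begin{cor}
Under the hypotheses of Theorem~\ref{thm:rational}, the torsion subgroup of
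$\CH^j(X)$ is killed by $(j-1)!$ for every $j\geq1$, and
$$
[\CH(\oX):L(X)]=\prod_{\lambda_1\le n-d}\frac{\exp(A)}{\gcd(\exp(A),|\lambda|)} .
$$
\end{cor}

\begin{proof}
The torsion lies in the kernel of $\CH^j(X)\to T^j(X)$, which gives the first
claim. The index equals $[\KK(\oX):\KK(X)]$, which is
$\prod\ind(A^{\otimes|\lambda|})$ by Theorem~\ref{thm:K}. The equality of index
and exponent passes from $A$ to its tensor powers, and the formula follows.
\end{proof}

\begin{ex*}
Let $d=2$, $n\geq4$ and $\ind(A)=\exp(A)=m$. We have $\nabla s_2=3s_1$ and
$\nabla s_{1,1}=s_1$. So $a\sigma_2+b\sigma_{1,1}$ is rational exactly when
$m\mid 3a+b$. For $n=m=4$ this is the lattice
$\ZZ\sigma_1^2+4\ZZ\sigma_{1,1}$ found in \cite{JKL}.

In codimension $3$ we have $\nabla s_3=4s_2$ and $\nabla s_{2,1}=s_2+3s_{1,1}$.
So for $n\ge5$, the class $a\sigma_3+b\sigma_{2,1}$ is rational exactly when
$m\mid 4a$ and $m\mid b$.
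\end{ex*}


\section{Torsion in codimension three}\label{sec:three}

From now on we assume nothing about the index of $A$.

\subsection{Steenrod operations}

The Chow groups modulo $2$ of smooth varieties carry operations
$P^i\colon\CH^j/2\to\CH^{j+i}/2$. In characteristic different from $2$ these are
due to Voevodsky and Brosnan \cite{Br03}, and in characteristic $2$ to Primozic
\cite{Pr20}. They commute with pull-backs and with extension of scalars. The
total operation $\sum P^i$ is a ring homomorphism which sends a divisor class
$x$ to $x+x^2$.

By the splitting principle, the total operation on $\CH(\oX)/2$ is induced by
the substitution $x_i\mapsto x_i+x_i^2$. We use the same notation $P^i$ for the
operations defined by this substitution on any polynomial ring over $\FF_2$.
The fact we need is the following:
\begin{equation}\label{eq:steenrod}
\text{if $f$ is rational, then $P^if$ is congruent modulo $2$ to a rational class.}
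\end{equation}

\subsection{An invariant of binary quartics}

Let $d=4$. Then $R=\ZZ[e_1,e_2,e_3,e_4]$, and
$$
\nabla e_1=4,\qquad \nabla e_2=3e_1,\qquad \nabla e_3=2e_2,\qquad \nabla e_4=e_3 .
$$
Consider the classical invariant
$$
I=e_2^2-3e_1e_3+12e_4=s_{2,2}-2s_{2,1,1}+10s_{1,1,1,1}.
$$
One checks that $\nabla I=0$. So $I$ is invariant under translation, and in
particular $I(\xi)=I(x)$. We set
\begin{equation}\label{eq:kappa}
\kappa=\frac{I(\xi)}{\xi_1\xi_2\xi_3\xi_4}
=[\End(\Lambda^2\cS)]-3[\End(\cS)]+12 .
\end{equation}
This Laurent polynomial is homogeneous of degree $0$ in the $\xi_i$, and its
expansion in the $x_i$ begins with $I$. By Lemma~\ref{lem:weightzero}, $\kappa$
lies in $\KK(X)$ and $I$ is $K$-rational, whatever the algebra $A$.

To test whether $I$ is rational, we use the ring homomorphism
$$
\varphi\colon R\to\FF_2,\qquad e_1,e_4\mapsto0,\qquad e_2,e_3\mapsto1 .
$$

\begin{lem}\label{lem:six}
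Suppose that $8\mid\exp(A)$. Then $\varphi$ induces a homomorphism
$\CH^6(\oX)\to\FF_2$, and this homomorphism vanishes on $K$-rational classes.
\end{lem}

\begin{proof}
We have $\varphi(h_k)=\varphi(h_{k-2})+\varphi(h_{k-3})$ for $k>0$. So
$\varphi(h_0),\dots,\varphi(h_6)$ are $1,0,1,1,1,0,0$. Since $n\ge8$, the kernel
of $R_6\to\CH^6(\oX)$ lies in the span of $e_1h_5$ and $h_6$. This proves the
first claim.

For a monomial $\mu$ in the $e_i$, write $[\mu]f$ for its coefficient in $f$.
Let $f\in\Rb_6$ be $K$-rational. Then $\varphi(f)=[e_2^3]f+[e_3^2]f$, and we
show that both coefficients are even. By Proposition~\ref{prop:congruences},
there is $g\in R_7$ with
$$
\nabla f\equiv0\qquad\text{and}\qquad 6f+\nabla g\equiv0\pmod 8 .
$$
We have
\begin{align*}
[e_1e_2^2]\nabla f&=8[e_1^2e_2^2]f+9[e_2^3]f+2[e_1e_2e_3]f,\\
[e_1e_4]\nabla f&=8[e_1^2e_4]f+3[e_2e_4]f .
\end{align*}
The first congruence therefore shows that $[e_2^3]f$ is even and that
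$[e_2e_4]f$ is divisible by $8$. Next,
\begin{align*}
[e_2e_4]\nabla g&=4[e_1e_2e_4]g+2[e_3e_4]g,\\
[e_3^2]\nabla g&=4[e_1e_3^2]g+[e_3e_4]g,\\
[e_1e_2e_3]\nabla g&=8[e_1^2e_2e_3]g+6[e_2^2e_3]g+4[e_1e_3^2]g+[e_1e_2e_4]g .
\end{align*}
So the linear form $\ell=[e_2e_4]-2[e_3^2]+4[e_1e_2e_3]$ satisfies
$\ell(\nabla g)\equiv0\pmod8$. The second congruence now gives
$6\ell(f)\equiv0\pmod8$, that is, $4\mid\ell(f)$. As $[e_2e_4]f$ is divisible
by $8$, it follows that $[e_3^2]f$ is even.
\end{proof}

\begin{prop}\label{prop:I}
If $8\mid\exp(A)$, then no odd multiple of $I$ is rational on $\SB(4,A)$.
\end{prop}

\begin{proof}
The ideal $(e_1)$ of $R/2$ is stable under the Steenrod operations. Modulo this
ideal we have $I\equiv e_2^2$ and $P^1e_2=e_1e_2+e_3\equiv e_3$. Hence
$$
P^2I\equiv(P^1e_2)^2\equiv e_3^2,
$$
and $\varphi(P^2I)=1$. By Lemma~\ref{lem:six}, the class $P^2I$ is not
congruent modulo $2$ to a rational class. The result follows from
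\eqref{eq:steenrod}.
\end{proof}

By \eqref{eq:order}, this already shows that $T^*(X)$ has torsion. It remains
to find its codimension.

\begin{thm}\label{thm:three}
Let $A$ be a central simple algebra over any field, with $8\mid\exp(A)$, and
let $X=\SB(4,A)$. Then the element $\kappa$ of \eqref{eq:kappa} lies in
$\KK(X)^{(3)}$, and its class in $T^3(X)$ has finite even order. In particular,
$T^3(X)$ and $\CH^3(X)$ contain elements of order $2$.
\end{thm}

\begin{proof}
The element $\kappa$ lies in $\KK(\oX)^{(4)}$. So it has rank $0$, and
$c_1(\kappa)=0$ because $\Pic(X)$ embeds in $\Pic(\oX)$.

Since $\kappa$ is associated with a virtual representation of $\PGL_4$, the
class $c_2(\kappa)$ is pulled back from a class in $\CH^2(B\PGL_4)$. The
character of this representation vanishes to order $4$ at the identity. So the
class restricts to zero on a maximal torus, and is therefore torsion
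\cite{EG98}. But $\CH^2(B\PGL_4)$ is torsion-free over any field. Indeed, by
\cite[Theorem 3.9]{Me16} its torsion subgroup is the kernel of the map sending
$a\in F^\times/F^{\times4}$ to the degree $3$ invariant $A'\mapsto(a)\cup[A']$
of $\PGL_4$, and this map is injective by \cite[Theorem 4.4]{Me16}. Thus
$c_2(\kappa)=0$. As $c_j$ is injective on $T^j(X)$ for $j=1,2$, we conclude
that $\kappa\in\KK(X)^{(3)}$.

Let $z\in\CH^3(X)$ lift the class of $\kappa$ in $T^3(X)$. Then $z$ vanishes in
$\CH^3(\oX)=T^3(\oX)$, so $z$ and its image in $T^3(X)$ are torsion. If an odd
multiple of $\kappa$ lay in $\KK(X)^{(4)}$, then the same multiple of $I$ would
be rational, contrary to Proposition~\ref{prop:I}. Hence both elements have
even order.
\end{proof}

\begin{ex*}
Let $A$ be the division algebra of invariant $1/8$ over a nonarchimedean local
field, or any division algebra of degree $8$ over a global field. Then
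$\exp(A)=8$, so the $16$-dimensional variety $\SB(4,A)$ has torsion in $\CH^3$.
On the other hand, $T^*(\SB(d,A))$ is torsion-free for $d=1,2,3,5,6,7$, by
Theorem~\ref{thm:rational}.
\end{ex*}

\subsection{Fields of small cohomological dimension}

\begin{cor}\label{cor:etale}
In the situation of Theorem~\ref{thm:three}, suppose that $F$ has
characteristic different from $2$ and that $\cd_2(F)\le2$. Then $\CH^3(X)$
contains an element of order $2$ whose class in
$H^6_{\et}(X,\mu_{2^r}^{\otimes3})$ vanishes for all $r$. Moreover, the
unramified cohomology group $H^4_{\mathrm{nr}}(X,\QQ_2/\ZZ_2(3))$ is nonzero.
\end{cor}

\begin{proof}
The cycle maps factor through the \'etale motivic cohomology group
$H^6_{\et}(X,\ZZ(3))$. After localizing at $2$, there is an exact sequence (see
\cite[\S2]{Kah12})
$$
H^4_{\mathrm{nr}}(X,\QQ_2/\ZZ_2(3))\to\CH^3(X)\to H^6_{\et}(X,\ZZ(3)).
$$
So it suffices to show that the last group has no $2$-torsion. Its $2$-primary
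torsion is the cokernel of
$$
H^5_{\et}(X,\ZZ(3))\otimes\QQ_2/\ZZ_2\to H^5_{\et}(X,\QQ_2/\ZZ_2(3)).
$$
The Grassmannian has no odd cohomology, and $\cd_2(F)\le2$. So the
Hochschild-Serre spectral sequence embeds the right-hand group in
$$
H^1(F,\QQ_2/\ZZ_2(1))\otimes\CH^2(\oX)=F^\times\otimes\CH^2(\oX)\otimes\QQ_2/\ZZ_2 .
$$
Since the rational classes have finite index in $\CH^2(\oX)$, this group is
covered by $F^\times\otimes\CH^2(X)\otimes\QQ_2/\ZZ_2$. Products of elements of
$F^\times$ and $\CH^2(X)$ lie in $H^5_{\et}(X,\ZZ(3))$, so the cokernel
vanishes.
\end{proof}


\section{Unbounded torsion}

We now let $d$ be any positive multiple of $4$. The homomorphism $\varphi$ of
Section~\ref{sec:three} evaluates a symmetric polynomial at the roots of
$t^4+t^2+t$, and these roots form an additive group. In general we evaluate at
a generic union of cosets of an additive group.

\subsection{Restriction to unions of cosets}

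Let $V=\FF_2^k$, where $k=3$ if $d=8$ and $k=2$ otherwise. Put $\nu=2^k$ and
$r=d/\nu$. The choice of $k$ ensures that $r\ne2$. We label the variables as
$x_{i,a}$, with $1\le i\le r$ and $a\in V$. An element $b\in V$ acts by
$\tau_b(x_{i,a})=x_{i,a+b}$, and this makes $V$ a subgroup of $S_d$.

Let $\Lambda=\FF_2[y_1,\dots,y_k,t_1,\dots,t_r]$, and write
$y(a)=\sum a_ly_l$ for $a\in V$. Define a ring homomorphism
$$
\rho\colon\ZZ_{(2)}[x_{i,a}]\to\Lambda,\qquad \rho(x_{i,a})=t_i+y(a).
$$
Since $\rho$ sends the variables to linear forms, it commutes with the
operations $P^i$. Also $\rho(\tau_bx_{i,a})=\rho(x_{i,a})+y(b)$. Consequently
\begin{equation}\label{eq:translate}
\rho(\tau_bw)=\rho(w)\quad\text{if $w$ is invariant under translation modulo $2$.}
\end{equation}

The next two lemmas take the place of Lemma~\ref{lem:six}.

\begin{lem}\label{lem:vanish}
Let $j\equiv\nu/2\pmod\nu$. If $f\in R_j$ satisfies $\nabla f=0$ and
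$jf\in\nabla(R_{j+1})$, then $\rho(f)=0$.
\end{lem}

\begin{proof}
Since $j$ is an odd multiple of $\nu/2$, there is
$g\in R_{j+1}\otimes\ZZ_{(2)}$ with $\nabla g=(\nu/2)f$. As $\nabla f=0$,
translating all the variables by $u$ gives
\begin{equation}\label{eq:taylor}
g(x+u)=g(x)+\tfrac{\nu}{2}\,u\,f(x),\qquad f(x+u)=f(x).
\end{equation}

Let $\widetilde\Lambda=\ZZ_{(2)}[y_1,\dots,y_k,t_1,\dots,t_r]$. For each nonzero
$b\in V$, choose a lift $\mu_b\in\widetilde\Lambda$ of $y(b)$. Then choose
lifts $z^b_{i,a}\in\widetilde\Lambda$ of the elements $t_i+y(a)$ so that
$$
z^b_{i,a}+z^b_{i,a+b}=\mu_b\qquad\text{for all $i$ and $a$.}
$$
This is possible, since the indices fall into disjoint pairs
$\{(i,a),(i,a+b)\}$. A change of sign permutes the coordinates of the point
$z^b-\mu_b/2$. As $g$ is symmetric and of odd degree, it vanishes at this
point. By \eqref{eq:taylor},
\begin{equation}\label{eq:value}
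g(z^b)=\tfrac{\nu}{4}\,\mu_b\,f(z^b).
\end{equation}
Fix two distinct nonzero elements $b,b'\in V$. Since $\Lambda$ is a domain, it
suffices to prove that $y(b)\rho(f)=y(b')\rho(f)$.

If $\nu=4$, we reduce \eqref{eq:value} modulo $2$ and find that both sides are
equal to $\rho(g)$.

Suppose that $\nu=8$. Then $r=1$, and we drop the index $i$. By
\eqref{eq:value}, it is enough to show that $g(z^b)\equiv g(z^{b'})\pmod4$.
Write $z^{b'}_a=z^b_a+2\eta_a$. Summing over $a\in V$ gives
$4\mu_{b'}=4\mu_b+2\sum\eta_a$, so $\sum\eta_a$ is even. Let
$g_a=\partial g/\partial x_a$. Differentiating \eqref{eq:taylor} shows that
$g_a$ is invariant under translation modulo $2$. Since $g$ is symmetric, we
have $g_a=\tau_ag_0$, and so $\rho(g_a)=\rho(g_0)$ by \eqref{eq:translate}.
Therefore
$$
g(z^{b'})-g(z^b)\equiv2\sum_a\eta_a\,g_a(z^b)\equiv2g_0(z^b)\sum_a\eta_a\equiv0\pmod4,
$$
as required.
\end{proof}

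\begin{lem}\label{lem:large}
Let $j\equiv\nu/2\pmod\nu$. There is an integer $s$, depending only on $d$ and
$j$, with the following property. If $2^s\mid\exp(A)$, then $\CH^i(\oX)=R_i$
for all $i\le j$, and $\rho$ vanishes on the $K$-rational classes of
codimension $j$.
\end{lem}

\begin{proof}
Consider the map of free abelian groups
$$
\Phi\colon R_j\oplus R_{j+1}\to R_{j-1}\oplus R_j,\qquad
(f,g)\mapsto(\nabla f,\ jf+\nabla g).
$$
Choose $s$ so that $2^s\ge d+j$ and $2^s$ divides none of the nonzero diagonal
entries in the Smith normal form of $\Phi$. The first condition gives
$n-d\ge j$, which proves the first claim. By the second condition, a vector
killed by $\Phi$ modulo $2^s$ is congruent modulo $2$ to a vector in the kernel
of $\Phi$.

So, by Proposition~\ref{prop:congruences}, a $K$-rational class of codimension
$j$ is congruent modulo $2$ to a polynomial to which Lemma~\ref{lem:vanish}
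applies.
\end{proof}

\subsection{A supply of $K$-rational classes}

For $l=1,2$, let $b_l$ be the $l$-th basis vector of $V$, and put
$$
u_l=\prod_{a\in V,\ a_l=0}(x_{1,a}-x_{1,a+b_l}).
$$
The elements $a\in V$ with $a_l=0$ permute the factors. The element $b_l$
changes the sign of each of the $\nu/2$ factors, and $\nu/2$ is even. So $u_l$
is a $V$-invariant element of $\cD$, and $\rho(u_l)=y_l^{\nu/2}$. These
polynomials are modelled on the Euler class of an even special orthogonal
group, whose failure to be algebraic was studied by Edidin and Graham
\cite{EG95}.

\begin{lem}\label{lem:supply}
For infinitely many multiples $j$ of $\nu$, there is a polynomial $f\in R_j$
which is $K$-rational on $\SB(d,A)$ for every $A$, and which satisfies
$\rho(P^{\nu/2}f)\ne0$.
\end{lem}

\begin{proof}
For a homogeneous element $h\in\cD$, set
$$
w=u_1u_2\prod_{b\in V}\tau_bh,\qquad f=\sum_{\sigma\in S_d/V}\sigma w .
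$$
The sum makes sense because $w$ is $V$-invariant. It is a symmetric polynomial
of degree $j=\nu(1+\deg h)$.

We first check that $f$ is $K$-rational. Write $h$ as a homogeneous polynomial
in differences $x_\alpha-x_\beta$, and let $\tilde h$ be obtained by replacing
each difference with $\xi_\alpha/\xi_\beta-1$. Then
$$
\tilde w=\frac{u_1(\xi)u_2(\xi)}{\prod_{a\in V}\xi_{1,a}}\prod_{b\in V}\tau_b\tilde h
$$
is a $V$-invariant Laurent polynomial, homogeneous of degree $0$. Its expansion
in the variables $x$ is $w$ plus terms of higher degree. So
Lemma~\ref{lem:weightzero} applies to $\sum_{\sigma\in S_d/V}\sigma\tilde w$,
and $f$ is $K$-rational.

Next we compute $\rho(f)$. The group $V$ acts on $S_d/V$ by left
multiplication, and by \eqref{eq:translate} the value $\rho(\sigma w)$ is
constant on each orbit. Orbits of even size contribute nothing. So only the
fixed cosets remain, and these form the group $G=N_{S_d}(V)/V$.

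An element of the normalizer acts on the indices by
$(i,a)\mapsto(\omega(i),\gamma(a)+v_i)$, with $\omega\in S_r$,
$\gamma\in\mathrm{GL}(V)$ and $v_i\in V$. The map $\rho$ intertwines it with
the linear automorphism
$$
t_i\mapsto t_{\omega(i)}+y(v_i),\qquad y(a)\mapsto y(\gamma(a))
$$
of $\Lambda$. This gives an action of $G$ on the ring $\Lambda_0=\rho(\cD)$,
which is generated by the $y_l$ and the sums $t_i+t_{i'}$.

This action is faithful. Indeed, if an element acts trivially, then $\gamma=1$,
all the $v_i$ are equal, and $\omega$ preserves every two-element subset of
$\{1,\dots,r\}$. Since $r\ne2$, this forces $\omega=1$, so the element lies in
$V$.

Put $\bar h=\rho(h)$. By \eqref{eq:translate} we have
$\rho(w)=(y_1y_2\bar h^2)^{\nu/2}$, and hence
$$
\rho(f)=\Big(\sum_{\sigma\in G}\sigma(y_1y_2\bar h^2)\Big)^{\nu/2}.
$$
For any $\zeta\in\Lambda$ we have $P^{\nu/2}(\zeta^{\nu/2})=(P^1\zeta)^{\nu/2}$.
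Moreover, $P^1$ is a derivation which commutes with $G$. Setting
$\theta=P^1(y_1y_2)=y_1y_2(y_1+y_2)$, we obtain
$$
\rho(P^{\nu/2}f)=\Big(\sum_{\sigma\in G}\sigma(\theta)\,\sigma(\bar h)^2\Big)^{\nu/2}.
$$

The maps $\bar h\mapsto\sigma(\bar h)^2$, for $\sigma\in G$, are distinct ring
homomorphisms from $\Lambda_0$ to its fraction field. By Dedekind's lemma they
are linearly independent. So the inner sum is nonzero for some
$\bar h\in\Lambda_0$. As the sum is additive in $\bar h$, we may take $\bar h$
to be homogeneous, and then lift it to a homogeneous $h\in\cD$.

Finally, the sum stays nonzero when $\bar h$ is multiplied by any power of the
$G$-invariant element $\prod_{b\ne0}y(b)$. This gives infinitely many degrees.
\end{proof}

\subsection{Counting torsion elements}

\begin{thm}\label{thm:unbounded}
Let $d$ be a positive multiple of $4$, and let $N\geq1$. There is an integer
$s$, depending only on $d$ and $N$, with the following property. For every
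field $F$ and every central simple $F$-algebra $A$ with $2^s\mid\exp(A)$, the
order of $\Tors T^*(\SB(d,A))$ is divisible by $2^N$. In particular,
$\CH(\SB(d,A))$ has at least $2^N$ torsion elements.
\end{thm}

\begin{proof}
By Lemma~\ref{lem:supply}, we can choose polynomials $f_1,\dots,f_N$ as in that
lemma, of distinct degrees $j_1,\dots,j_N$. Choose $s$ so that
Lemma~\ref{lem:large} applies in each of the degrees $j_i+\nu/2$. Let
$X=\SB(d,A)$ with $2^s\mid\exp(A)$.

Each $f_i$ lies in $L_K(X)$. Suppose that an odd multiple of $f_i$ were
rational. By \eqref{eq:steenrod}, $P^{\nu/2}f_i$ would be congruent modulo $2$
to a rational class. Then $\rho(P^{\nu/2}f_i)=0$ by Lemma~\ref{lem:large},
contrary to the choice of $f_i$.

So the finite graded group $L_K(X)/L(X)$ has even order in each of the degrees
$j_1,\dots,j_N$, and the first claim follows from \eqref{eq:order}. The second
follows because $\CH(X)\to T^*(X)$ is surjective with torsion kernel.
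\end{proof}

Combining the two halves of the paper gives a criterion at the prime $2$.

\begin{cor}
Let $F$ be a global field or a nonarchimedean local field, and let $d\geq1$.
The group $T^*(\SB(d,A))$ is torsion-free for all central simple $F$-algebras
$A$ of $2$-primary index and degree at least $d$ if and only if $4\nmid d$.
\end{cor}

\begin{proof}
Over such a field the index equals the exponent, and every exponent occurs.
Apply Theorems~\ref{thm:rational} and~\ref{thm:unbounded}.
\end{proof}

\begin{rem}
Some questions are left open. The polynomials $u_l$ are invariant because of a
cancellation of signs, so our construction of torsion is specific to the prime
$2$. For an odd prime $p$ with $p^2\mid d$ and $p^3\mid\ind(A)=\exp(A)$, we do
not know whether $T^*(X)$ can have $p$-torsion. Also,
Theorem~\ref{thm:rational} determines $\CH(X)$ modulo torsion, but it does not
decide whether $\CH^j(X)\to T^j(X)$ is injective for $j\ge3$.
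\end{rem}


\end{document}
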